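# BEREZIN'S QUANTIZATION ON FLAG MANIFOLDS: ENTIRE SYMBOLS AND UNIFORM ESTIMATES

Claude

*Autonomous unpublished manuscript*

## Introduction

To quantize a symplectic manifold in the sense of Berezin [B], one needs algebras of functions on it, depending on a parameter $h$ and represented in Hilbert spaces, whose products obey the correspondence principle
$$f*_hg\to fg,\qquad h^{-1}(f*_hg-g*_hf)\to i\{f,g\}\qquad(h\to0).\tag{1}$$

Karabegov [K] constructed such algebras, of covariant, contravariant and mixed symbols, on the coadjoint orbits of a compact semisimple group. He proved that the product of two *polynomials* on a *fixed orbit* is rational in $h$ and satisfies (1). For each fixed $h$ outside a countable set of poles, the product was later extended to entire functions, that is, to functions holomorphic on the complexified orbit [ESW], [S]. The poles accumulate at $h=0$, so this extension does not by itself give (1).

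Here we remove both restrictions in Karabegov's theorem. For entire functions on any semisimple orbit, we show that (1) holds along a sequence of nonpolar values of $h$ if and only if the sequence does not approach the poles faster than exponentially in $1/|h|$. In that case the product has a complete asymptotic expansion. On a flag manifold the product is the Borel sum of this expansion (Theorem 2). The expansion persists at the integer levels that carry the Hilbert space representations, although these may be poles (Theorem 3).

We also prove (1) with an error $O(h)$ that is uniform over all integral orbits and all types of symbols, up to and including the walls of the Weyl chambers (Theorem 4). This uniformity was left open in [AR] already for polynomial covariant symbols and the group $SU(3)$. The main tool is a bound for the product that does not depend on the weight (Theorem 1).

## 1. Algebras of symbols

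Let $G$ be a simply connected complex semisimple group with Lie algebra $\mathfrak g$, compact form $K$ and maximal torus $T=\exp\mathfrak h$. We write $\Delta,\Delta^+,\Sigma$ for the roots, positive roots and simple roots, $H_\alpha$ for the coroots, and $w_\alpha$ for the reflections in the Weyl group $W$. Put $N=|\Delta^+|$, $\rho=\frac12\sum_{\alpha>0}\alpha$, and for $\mu\in\mathfrak h^*$ put
$$x_\alpha(\mu)=(\mu+\rho)(H_\alpha),\qquad w\cdot\mu=w(\mu+\rho)-\rho .$$
We call $\mu$ a *weight* if all $\mu(H_\alpha)$ are integers.

We use a Weyl basis $\{X_\alpha\}$ adapted to $K$. Thus $(X_\alpha,X_{-\alpha})=1$ for the Killing form, the $X_\alpha$ are orthonormal for a $K$-invariant Hermitian form, and an antiautomorphism $u\mapsto u^t$ of $\mathcal U(\mathfrak g)$ fixes $\mathfrak h$ and interchanges $X_\alpha$ with $X_{-\alpha}$.

The letter $C$ denotes large constants depending only on $G$, which may change from one occurrence to the next. In estimates, $n$ is a positive integer.

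Let $\varphi_\mu(u)$ be the coefficient of $v$ in $uv$, where $v$ is the highest vector of a module with highest weight $\mu$. Following [K], set
$$s_\mu u(a)=\varphi_\mu(\mathrm{Ad}(a^{-1})u),\qquad u\in\mathcal U(\mathfrak g),\ a\in G.$$
The kernel of $s_\mu$ is the annihilator of the simple module $L(\mu)$ with highest weight $\mu$ ([K], Lemma 3). Hence the image $A_\mu\subset\mathbb C[G/T]$ is an algebra with the product $s_\mu u*_\mu s_\mu u'=s_\mu(uu')$. It is denoted by $A(\mu+\rho)$ in [K]. Left translations are automorphisms of $A_\mu$. Their infinitesimal action $f\mapsto X\cdot f$ is inner:
$$s_\mu X*_\mu f-f*_\mu s_\mu X=X\cdot f,\qquad X\in\mathfrak g.\tag{2}$$
We write $\partial_u$ for the left-invariant differential operator on $G$ defined by $u\in\mathcal U(\mathfrak g)$.

For $\sigma\subset\Sigma$, let $G_\sigma\supset T$ be the corresponding Levi subgroup. Let $\Delta_\sigma$ be the set of positive roots outside the span of $\sigma$, and $\rho_\sigma$ their half-sum. The vectors $X_{\pm\alpha}$, $\alpha\in\Delta_\sigma$, span subalgebras $\mathfrak u^\pm$, and we put $U^\pm=\exp\mathfrak u^\pm$. Let $\mathfrak h^*_\sigma$ consist of those $\mu$ for which $\mu(H_\alpha)=0$ for all $\alpha\in\sigma$. For such $\mu$ the functional $\varphi_\mu$ is $G_\sigma$-invariant, so $A_\mu\subset\mathbb C[G/G_\sigma]$.

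**Definition.** *The size of the irreducible representation with highest weight $\nu$ is $\max_{\alpha\in\Delta}\nu(H_\alpha)$.*

A constituent of a tensor product has size at most the sum of the sizes of the factors. Let $\mathcal F_n\subset\mathbb C[G/T]$ be the sum of the isotypic components of size at most $n$, and $\mathcal F_n^\sigma=\mathcal F_n\cap\mathbb C[G/G_\sigma]$. Denote by $\|f\|$ the norm in $L^2(K)$. The dimension of $\mathcal F_n$ grows polynomially. Therefore, for a compact set $Y\subset G$ and for $X\in\mathfrak g$,
$$\sup_Y|f|\le C_Y^n\|f\|,\qquad\|\partial_Xf\|\le C_Xn\|f\|\qquad(f\in\mathcal F_n).\tag{3}$$

Let $f^{(n)}$ be the component of $f$ of size exactly $n$, and put
$$\|f\|_r=\sum_{n\ge0}r^n\|f^{(n)}\|,\qquad r\ge1.$$
It is well known that these norms define the topology of locally uniform convergence on the space $\mathcal O(G/T)$ of holomorphic functions. This follows from (3) and from the orthogonality relation
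$$\iint_{K\times K}|f(kak')|^2\,dk\,dk'=\sum_\pi\|f_\pi\|^2\,\frac{\operatorname{tr}\pi(a)^*\pi(a)}{\dim\pi}.$$

**Lemma 1.** *Let $\Phi$ be a $K$-equivariant bilinear map from an invariant subspace of $\mathbb C[G/T]$ to $\mathbb C[G/T]$. Suppose that $c\ge1$ and that, for every $n$, one has $\|\Phi(f,g)\|\le Mc^n\|f\|\|g\|$ for arguments in $\mathcal F_n$. Then $\|\Phi(f,g)\|_r\le Mc\,\|f\|_{2cr}\|g\|_{2cr}$.*

*Proof.* The function $\Phi(f^{(i)},g^{(j)})$ lies in $\mathcal F_{i+j}$. Its $r$-norm is thus at most $(2r)^{i+j}Mc^{i+j+1}\|f^{(i)}\|\|g^{(j)}\|$. Sum over $i$ and $j$. ∎

## 2. Intertwining operators

Let $\alpha\in\Sigma$. Under right translations by the subgroup $SU(2)$ attached to $\alpha$, a function $f\in\mathbb C[G/T]$ splits into orthogonal components $f_{[l]}\in\mathbb C[G/T]$ of integer spins $l$. If $f\in\mathcal F_{2n}$, only $l\le n$ occur. Put
$$I_\alpha(x)f=\sum_l\Big(\prod_{j=1}^l\frac{j+x}{j-x}\Big)f_{[l]}.$$
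These are the classical rank one intertwining operators of the spherical principal series (see [D]). We check their basic property in our normalization.

**Lemma 2.** *If $x=x_\alpha(\mu)$, then for all $u$ and $l$*
$$\prod_{j=1}^l(j-x)\cdot(s_{w_\alpha\cdot\mu}u)_{[l]}=\prod_{j=1}^l(j+x)\cdot(s_\mu u)_{[l]}.$$

*Proof.* The value $(s_\mu u)_{[l]}(a)$ is obtained by applying $\varphi_\mu$ to the spin $l$ part of $\mathrm{Ad}(a^{-1})u$. So it suffices to compare $\varphi_\mu$ and $\varphi_{w_\alpha\cdot\mu}$ on an element $u$ of spin $l$ and weight zero.

Take $\sigma=\{\alpha\}$. Both functionals vanish on the $G_\sigma$-invariant complement $\mathfrak u^-\mathcal U(\mathfrak g)+\mathcal U(\mathfrak g)\mathfrak u^+$ of $\mathcal U(\mathfrak g_\sigma)$. We may therefore assume $u\in\mathcal U(\mathfrak g_\sigma)$. Then $u=z\,(\mathrm{ad}X_{-\alpha})^lX_\alpha^l$ with $z$ central in $\mathcal U(\mathfrak g_\sigma)$, and
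$$\varphi_\mu(u)=(-1)^l\varphi_\mu(z)\,\varphi_\mu(X_\alpha^lX_{-\alpha}^l)=\mathrm{const}\cdot\varphi_\mu(z)\prod_{j=1}^l(j-x).$$
Replacing $\mu$ by $w_\alpha\cdot\mu$ preserves $\varphi_\mu(z)$ and changes the sign of $x$. ∎

If $\operatorname{Re}x\le0$, then $I_\alpha(x)$ is everywhere defined and has norm at most 1. In that case Lemma 2 says that $I_\alpha(x)s_\mu=s_{w_\alpha\cdot\mu}$. For general $x$ put
$$\delta_n(x)=\min\{1,\ |x\pm1|,\dots,|x\pm n|\}.$$

**Lemma 3.** *Let $x=x_\alpha(\mu)$ and $\delta_n(x)>0$. On $\mathcal F_{2n}$, the operator $I=I_\alpha(x)$ and its inverse $I_\alpha(-x)$ have norms at most $C^n/\delta_n(x)$. Moreover, $I$ maps $A_\mu\cap\mathcal F_{2n}$ onto $A_{w_\alpha\cdot\mu}\cap\mathcal F_{2n}$, and*
$$I(f*_\mu g)=If*_{w_\alpha\cdot\mu}Ig\qquad(f,g\in A_\mu\cap\mathcal F_n).$$

*Proof.* Consider the eigenvalue of $I$ on spin $l$, where $1\le l\le n$. If $|x|\ge2l$, each of its factors has modulus at most 3. Otherwise its numerator is at most $(3l)^l$ and its denominator is at least $\delta_n(x)2^{1-l}(l-1)!$ in modulus. This gives the bounds.

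By complete reducibility, each element of $A_\mu\cap\mathcal F_n$ equals $s_\mu u$ for some $u$ whose isotypic components have size at most $n$. The remaining assertions now follow from Lemma 2. ∎

We shall use the following theorem on the cyclicity of the spherical vector [PRV], [Ko]: *if $\operatorname{Re}x_\alpha(\mu)\le0$ for all $\alpha\in\Delta^+$, then $A_\mu=\mathbb C[G/T]$.* The next lemma is a truncated form of its well-known parabolic consequence (compare [CD]).

**Lemma 4.** *If $\mu\in\mathfrak h_\sigma^*$ and $x_\alpha(\mu)\notin\{1,\dots,n\}$ for all $\alpha\in\Delta_\sigma$, then $\mathcal F^\sigma_{2n}\subset A_\mu$.*

*Proof.* First let $\sigma=\emptyset$. If $\operatorname{Re}x_\alpha(\mu)>0$ for a simple root $\alpha$, Lemma 3 allows us to replace $\mu$ by $w_\alpha\cdot\mu$. This preserves the hypothesis and lowers the number of positive roots $\beta$ with $\operatorname{Re}x_\beta>0$. After finitely many steps the cyclicity theorem applies.

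In general, let $w$ be the longest element of the Weyl group of $G_\sigma$. It permutes $\Delta_\sigma$, and $x_\alpha(w\cdot\mu)<0$ for the other positive roots. Hence $\mathcal F_{2n}\subset A_{w\cdot\mu}$ by the first case. Along a reduced word for $w$, the space $A_{w\cdot\mu}$ is mapped to $A_\mu$ by operators $I_\alpha(x)$ with $\alpha\in\sigma$ and $x<0$. These operators fix every function on $G/G_\sigma$. ∎

## 3. The Shapovalov form

Fix $\sigma\subset\Sigma$. The *degree* of a root $\alpha\in\Delta_\sigma$ is the sum of its coefficients at the simple roots outside $\sigma$. Assign this degree to $X_{\pm\alpha}$ and to the corresponding exponential coordinates on $U^\pm$.

Let $Q_j^\pm$ be the space of homogeneous polynomials of degree $j$ on $U^\pm$. Give it the $L^2$-norm for the normalized Lebesgue measure on the unit ball of $\mathfrak u^\pm$. Let $D_j^\pm$ be the part of degree $j$ of $\mathcal U(\mathfrak u^\pm)$. The pairing $\langle y,p\rangle=(\partial_yp)(e)$ identifies $D_j^\pm$ with the dual of $Q_j^\pm$, and we give it the dual norm.

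Monomials are orthogonal, and $\|z^I\|^2=I!\,d!/(d+|I|)!$, where $d=\dim\mathfrak u^\pm$. It follows that the partial derivatives, and hence the invariant vector fields defined by root vectors, have norm at most $Cj$ on $Q_j^\pm$. By duality,
$$\text{left and right multiplications by }X_{\pm\alpha},\text{ as maps into }D_j^\pm,\text{ have norm at most }Cj.\tag{4}$$

For $\mu\in\mathfrak h^*_\sigma$, let $M(\mu)=\mathcal U(\mathfrak u^-)v\cong\bigoplus D_j^-$ be the module induced from the character $\mu$ of $\mathfrak g_\sigma\oplus\mathfrak u^+$. It carries the Shapovalov form $(yv\,|\,y'v)=\varphi_\mu(y^ty')$. Define
$$S=S_j(\mu):D_j^-\to Q_j^+,\qquad\langle x,Sy\rangle=\varphi_\mu(xy)\quad(x\in D_j^+).$$
Transposition is an isometry, so $\|Sm\|=\sup\{|(m'|m)|:m'\in D_j^-,\ \|m'\|\le1\}$. The kernel of $S$ is the radical $\mathrm{Rad}$ of the form. We give $L(\mu)=M(\mu)/\mathrm{Rad}$ the quotient norm.

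**Definition.** *$b_j(\mu)$ is the least constant such that $\|m\|\le b_j(\mu)\|Sm\|$ for all homogeneous $m\in L(\mu)$ of degree at most $j$.*

In particular $b_0(\mu)=1$. For $f,g\in\mathbb C[G/G_\sigma]$, let $f_j^-\in Q_j^-$ be the homogeneous parts of $f|_{U^-}$. Let $g_j^+\in Q_j^+$ be those of the function $a\mapsto g(a^{-1})$ on $U^+$. Formula (5) below is a version of the formulas of [AL] and [KST].

**Lemma 5.** *Let $\mu\in\mathfrak h^*_\sigma$ and $f,g\in A_\mu\cap\mathcal F_n$. The equations $S_j(\mu)y_j=g_j^+$ are solvable, and for any solutions*
$$(f*_\mu g)(e)=\sum_j\langle y_j,f_j^-\rangle.\tag{5}$$
*Consequently $\|f*_\mu g\|\le C^nb_{Cn}(\mu)\|f\|\|g\|$.*

*Proof.* Let $f=s_\mu u$ and $g=s_\mu u'$. Since $\varphi_\mu$ vanishes on $\mathfrak u^-\mathcal U(\mathfrak g)+\mathcal U(\mathfrak g)\mathfrak u^+$, differentiation gives $\langle y,f_j^-\rangle=\varphi_\mu(uy)$ and $\langle x,g_j^+\rangle=\varphi_\mu(xu')$.

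The second equality says that the homogeneous parts of $u'v$ solve the equations. For these solutions the first equality turns the right side of (5) into $\varphi_\mu(uu')$. Other solutions differ by elements of the proper submodule $\mathrm{Rad}$, which contribute nothing.

Only $j\le Cn$ occur in (5). By (3), $\|f_j^-\|\le C^n\|f\|$ and $\|g_j^+\|\le C^n\|g\|$. This bounds the product at $e$, and by $K$-equivariance at every point of $K$. ∎

We first estimate $b_j$ by the Casimir recursion, which goes back to [O] and [ABRR] and also underlies [S]. The Casimir element is the sum of a central element of $\mathcal U(\mathfrak g_\sigma)$ and of
$$Z=2\sum_{\alpha\in\Delta_\sigma}X_{-\alpha}X_\alpha .$$
Therefore $Z$ acts on the $\mathfrak g_\sigma$-isotypic component of $M(\mu)$ with highest weight $\mu-\beta$ as the scalar
$$q(\beta)=2(\mu+\rho,\beta)-(\beta,\beta).\tag{6}$$
If the component has degree $j$, then $(\beta,\beta)\ge j^2/C$. If $\mathrm{Rad}\ne0$, its part of lowest degree is killed by $\mathfrak u^+$, so $q(\beta)=0$ there.

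The group $K\cap G_\sigma$ acts unitarily on $D_j^-$ and $Q_j^+$ by conjugation, and $S$ intertwines these actions. So the inequality that defines $b_j$ may be checked on each isotypic component separately.

**Lemma 6.** *If $m\in L(\mu)$ lies in the component with highest weight $\mu-\beta$ and has degree $j\ge1$, then*
$$|q(\beta)|\,\|m\|\le Cj^2b_{j-1}(\mu)\|Sm\|.$$

*Proof.* By (4), $\|Zm\|\le Cj\sum_\alpha\|X_\alpha m\|\le Cj\,b_{j-1}(\mu)\sum_\alpha\|SX_\alpha m\|$. Since $\langle x,SX_\alpha m\rangle=\langle xX_\alpha,Sm\rangle$, (4) also gives $\|SX_\alpha m\|\le Cj\|Sm\|$. ∎

Put $c_0=\max_\alpha\rho(H_\alpha)$.

**Lemma 7.** *(i) Let $\mu\in\mathfrak h_\sigma^*$ and $\operatorname{Re}(\mu+\rho_\sigma)(H_\alpha)\le0$ for all $\alpha\in\Delta_\sigma$. Then all $S_j(\mu)$ are invertible and $b_j(\mu)\le C^j$.*

*(ii) Let $\sigma=\emptyset$, and let $\mu$ be a weight with $x_\alpha(\mu)\le c_0$ for all $\alpha\in\Sigma$. Then $b_j(\mu)\le C^j$.*

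*Proof.* (i) In (6), $\beta$ is a sum of roots from $\Delta_\sigma$, and $-\beta$ is dominant for $\mathfrak g_\sigma$. Thus $\operatorname{Re}(\mu+\rho_\sigma,\beta)\le0$ and $(\rho-\rho_\sigma,\beta)\le0$. Hence $\operatorname{Re}q(\beta)\le-j^2/C$. It follows that $\mathrm{Rad}=0$, and Lemma 6 gives $b_j\le Cb_{j-1}$.

(ii) Write $\beta=\sum_{\alpha\in\Sigma}n_\alpha\alpha$. Then
$$q(\beta)=\sum_\alpha n_\alpha(\alpha,\alpha)x_\alpha(\mu)-(\beta,\beta)\le Cj-j^2/C.$$
So $b_j\le Cb_{j-1}$ for $j\ge j_0$, where $j_0$ depends only on $G$.

Let $0<j<j_0$. The numbers $q(\beta)$ lie in a fixed discrete subgroup of $\mathbb R$. If $q(\beta)\ne0$, Lemma 6 therefore gives the bound $Cb_{j-1}$ on the corresponding weight space. If $q(\beta)=0$, the integers $x_\alpha(\mu)$ with $n_\alpha>0$ are bounded from below as well as from above. The restriction of $S$ to this weight space depends only on these integers. It is thus one of finitely many operators, and the bound on it is $C$. ∎

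In the rest of this section $\sigma=\emptyset$. For a general weight, $q(\beta)$ may vanish in arbitrarily high degree, and Lemma 6 is insufficient. We use instead a quantitative form of Jantzen's translation principle [J].

**Lemma 8.** *Let $\mu+\rho=w\xi$, where $w\in W$ and $\xi$ is a dominant weight. Let $\omega$ be the fundamental weight attached to a simple root $\alpha_0$, and suppose that $k=\xi(H_{\alpha_0})\ge1$. Then*
$$b_j(\mu+w\omega)\le\big(C(1+j/k)\big)^C\,b_{j+C}(\mu).$$

*Proof.* Put $\gamma=w\omega$ and $\mu'=\mu+\gamma$. Let $V$ be the irreducible module with highest weight $\omega$, and $v_\gamma\in V$ a unit vector of weight $\gamma$. Every weight $\eta\ne\omega$ of $V$ satisfies $\eta\le\omega-\alpha_0$ and $|\eta|\le|\omega|$. Hence
$$|\xi+\omega|^2-|\xi+\eta|^2\ge k(\alpha_0,\alpha_0).\tag{7}$$

Grade $\mathcal M=M(\mu)\otimes V$ by depth, so that $v\otimes v_\gamma$ has degree 0, and give it the tensor product norm. The map $y\otimes a\mapsto y\,(v\otimes a)$ is a second identification of $\mathcal U(\mathfrak u^-)\otimes V$ with $\mathcal M$. The transpose of the transition map is multiplication by the matrix of the representation of $U^-$ in $V$. This matrix and its inverse are fixed polynomials. So the norms given by the two identifications are equivalent, uniformly in $\mu$ and in the degree.

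In the second identification the Casimir element acts as $\Lambda+\mathcal N$, where for $a$ of weight $\eta$
$$\Lambda(y\otimes a)=(|\mu+\rho+\eta|^2-|\rho|^2)\,y\otimes a,\qquad\mathcal N(y\otimes a)=2\sum_{\alpha>0}yX_{-\alpha}\otimes X_\alpha a.$$
By (7), the eigenvalue of $\Lambda$ for $\eta=\gamma$ is at distance at least $k/C$ from the others. By (4), $\|\mathcal N\|\le C(j+1)$ in degrees at most $j$. Since $\mathcal N$ raises the weight in $V$,
$$(z-\Lambda-\mathcal N)^{-1}=\sum_{i<\dim V}\big((z-\Lambda)^{-1}\mathcal N\big)^i(z-\Lambda)^{-1}.$$
Let $E$ be the projector onto the generalized eigenspace of the Casimir element for that eigenvalue. Integrating the resolvent over a circle of radius $k/C$, we obtain
$$\|E\|\le\big(C(1+j/k)\big)^C\quad\text{in degrees at most }j.\tag{8}$$

The module $\mathcal M$ has its standard filtration with quotients $M(\mu+\eta)$. The projector $E$ acts as the identity on the single quotient with $\eta=\gamma$ and kills the others. Thus, if $v'$ is the highest vector of $M(\mu')$,
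$$\iota:M(\mu')\to E\mathcal M,\qquad\iota(yv')=E\big(y(v\otimes v_\gamma)\big),$$
is an isomorphism. Its inverse takes the coefficient of $v_\gamma$ in the second identification. Hence $p=\iota^{-1}E$ also satisfies (8).

Equip $\mathcal M$ with the product of the contravariant forms of its factors. The radical of this form is $\mathrm{Rad}\otimes V$, and $E$ is self-adjoint. The pullback of the form by $\iota$ is $\kappa$ times the Shapovalov form, where $\kappa=(v\otimes v_\gamma\,|\,\iota v')$. This number involves only the component of $\iota v'$ in $v\otimes V$. So $|\kappa|\le C$, by (8) with $j=0$.

We claim that $\kappa\ne0$. Otherwise $E\mathcal M\subset\mathrm{Rad}\otimes V$, and therefore
$$\mathrm{Hom}(M(\mu')\otimes V^*,L(\mu))=\mathrm{Hom}(M(\mu'),L(\mu)\otimes V)=0.$$
To exclude this, we show that $M(\mu)$ is a direct summand of $M(\mu')\otimes V^*$. The standard filtration of the latter has quotients $M(\mu'-w\eta)$, where $\eta$ runs over the weights of $V$. If such a quotient has the central character of $M(\mu)$, then $\xi+\omega=w'\xi+\eta$ for some $w'\in W$. By (7), $\eta=w'\omega$. Then $w'$ fixes the dominant weight $\xi+\omega$, so it fixes $\omega$, and $\eta=\omega$. The claim follows.

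Now let $m\in M(\mu')$ be homogeneous of degree at most $j$. For $m'\in\mathcal M$ of the same degree, $(m'\,|\,\iota m)=\kappa\,(pm'\,|\,m)$. By the definition of $b_{j+C}(\mu)$, there is $m_0\in\mathrm{Rad}\otimes V$ of that degree with
$$\|\iota m-m_0\|\le C\,b_{j+C}(\mu)\,\|p\|\,\|Sm\|.$$
Since $\kappa\ne0$, the vector $pm_0$ lies in the radical of $M(\mu')$. Applying $p$, we get $\|m-pm_0\|\le C\,b_{j+C}(\mu)\|p\|^2\|Sm\|$, as required. ∎

**Proposition 1.** *If $\mu$ is a weight and $x_\alpha(\mu)\le n$ for all $\alpha\in\Sigma$, then $b_n(\mu)\le C^n$.*

*Proof.* Write $\mu+\rho=w\sum k_i\omega_i$, where the $\omega_i$ are the fundamental weights and $k_i\ge0$. Let $J$ be the set of those $i$ for which $(w\omega_i)(H_\alpha)>0$ for some $\alpha\in\Sigma$. For such $i$ and $\alpha$ the root $w^{-1}\alpha$ is positive, so $k_i\le x_\alpha(\mu)\le n$.

Replace $k_i$ by $\min(k_i,1)$ for all $i\in J$. The resulting weight $\mu_0$ satisfies the hypothesis of Lemma 7(ii). We return from $\mu_0$ to $\mu$ by at most $n|\Sigma|$ applications of Lemma 8, in which all degrees stay below $Cn$. Hence
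$$b_n(\mu)\le b_{Cn}(\mu_0)\prod_{i\in J}\prod_{k=1}^n\big(C(1+Cn/k)\big)^C .$$
The right side is at most exponential in $n$, because $\prod_{k\le n}(1+Cn/k)=\binom{Cn+n}{n}\le2^{Cn+n}$ for an integer $C$. ∎

## 4. Estimates of the products

**Theorem 1.** *There is a constant $C$, depending only on $G$, such that for every weight $\mu$*
$$\|f*_\mu g\|\le C^n\|f\|\|g\|\qquad(f,g\in A_\mu\cap\mathcal F_n).$$
*The closure $\bar A_\mu$ of $A_\mu$ in $\mathcal O(G/T)$ is therefore an algebra, and in it $\|f*_\mu g\|_r\le C\|f\|_{Cr}\|g\|_{Cr}$ for all $r\ge1$.*

*Proof.* Suppose $x_\alpha(\mu)>n$ for a simple root $\alpha$. Then $\delta_n(x_\alpha(\mu))=1$, and by Lemma 3 we may replace $\mu$ by $w_\alpha\cdot\mu$ at the cost of a factor $C^n$. After at most $N$ such steps, $x_\alpha(\mu)\le n$ for all simple $\alpha$. Now apply Lemma 5, and Proposition 1 with $Cn$ in place of $n$. The last assertion follows from Lemma 1. ∎

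We turn to arbitrary $\mu\in\mathfrak h^*_\sigma$. By Lemma 7(i), $S_j(\mu)^{-1}$ exists as a rational function of $\mu$. For $f,g\in\mathbb C[G/G_\sigma]$, define $f*_\mu g$ at $e$ by (5) with $y_j=S_j(\mu)^{-1}g_j^+$, and at other points by $G$-equivariance. This is a rational function of $\mu$. By Lemmas 4 and 5 it coincides with the product in $A_\mu$ for generic $\mu$. In particular, it is an associative product on $\mathbb C[G/G_\sigma]$ whenever all $S_j(\mu)$ are invertible.

**Lemma 9.** *Let $f,g\in\mathcal F_n^\sigma$, $\mu\in\mathfrak h^*_\sigma$, and $\delta=\min_{\alpha\in\Delta_\sigma}\delta_n(x_\alpha(\mu))>0$. Then $f,g\in A_\mu$, the rational function above is regular at $\mu$, its value is the product in $A_\mu$, and*
$$\|f*_\mu g\|\le C^n\delta^{-3N}\|f\|\|g\|.$$

*Proof.* By Lemma 4, $s_\mu$ maps some subspace of $\mathcal U(\mathfrak g)$, with isotypic components of size at most $n$, bijectively onto $\mathcal F^\sigma_n$. The same holds for nearby points of $\mathfrak h^*_\sigma$. So the product in $A_\mu$ depends holomorphically on the parameter near $\mu$. This proves everything except the estimate.

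Choose a real $\zeta\in\mathfrak h_\sigma^*$ close to $\operatorname{Re}(\mu+\rho_\sigma)$, with $\zeta(H_\alpha)\ne0$ for all $\alpha\in\Delta_\sigma$. The roots with $\zeta(H_\alpha)<0$, together with the positive roots of $G_\sigma$, form a positive system in which the roots of $\sigma$ are simple. Let $w$ map this system to $\Delta^+$, and put $\sigma'=w\sigma$ and $\mu'=w\cdot\mu$. Then $\mu'+\rho_{\sigma'}=w(\mu+\rho_\sigma)$, so $\sigma'$ and $\mu'$ satisfy the hypothesis of Lemma 7(i). By Lemma 5, the product $*_{\mu'}$ is bounded by $C^n$ on $A_{\mu'}\cap\mathcal F_n$.

Now apply Lemma 3 along a reduced word for $w$. The parameters that occur are the $x_\beta(\mu)$ with $\beta>0$ and $w\beta<0$, and these roots lie in $\Delta_\sigma$. Each of the at most $N$ steps costs a factor $(C^n/\delta)^3$. ∎

The next lemma will be used for estimates in the opposite direction.

**Lemma 10.** *Let $j\ge1$.*

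*(i) For $p^\pm\in Q_j^\pm$ there are $f,g\in\mathcal F_{Cj}^\sigma$ with $\|f\|\le C^j\|p^-\|$ and $\|g\|\le C^j\|p^+\|$ such that, identically in $\mu$,*
$$(f*_\mu g)(e)=\langle S_j(\mu)^{-1}p^+,p^-\rangle.$$

*(ii) $\|S_j(\mu)\|\le C^{j+|\mu|}$.*

*Proof.* (i) Orbits of unipotent groups in affine varieties are closed, so $U^\pm$ embed in $G/G_\sigma$ as closed subvarieties. Extend their coordinates, once and for all, to regular functions on $G/G_\sigma$. Substitute these extensions into $p^-(z)$ and $p^+(-z)$ to obtain $f$ and $g$. The bounds hold because the sum of the moduli of the coefficients of $p^\pm$ is at most $C^j\|p^\pm\|$.

(ii) For $\alpha\in\Sigma$, let $\theta_\alpha$ be the diagonal matrix coefficient of the highest vector in the corresponding fundamental representation, with $\theta_\alpha(e)=1$. On a fixed neighbourhood of $(e,e)$ in $U^+\times U^-$, the function $\prod_\alpha\theta_\alpha(aa')^{\mu(H_\alpha)}$ is holomorphic and bounded by $C^{|\mu|}$. Its pairing with $x\otimes y$ is $\varphi_\mu(xy)$. Indeed, this is clear for dominant weights, and both sides are polynomial in $\mu$. So its part of bidegree $(j,j)$ is the kernel of $S_j(\mu)$, and Cauchy's inequalities give the bound. ∎

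## 5. The correspondence principle for entire symbols

Fix $\sigma\ne\Sigma$ and $\lambda\in\mathfrak h^*_\sigma$ with $\lambda(H_\alpha)\ne0$ for all $\alpha\in\Delta_\sigma$. In this section constants may depend on $\lambda$.

The coadjoint orbit of $\lambda$ is $G/G_\sigma$, and every nonzero semisimple orbit arises in this way. If $\lambda$ is real, this orbit is the complexification of a flag manifold of $K$, and our assumption is the relative regularity of [K]. We normalize the Poisson bracket on $\mathfrak g^*$ and on its orbits by $i\{X,Y\}=[X,Y]$ for linear functions $X,Y\in\mathfrak g$. The Planck constant is $h=1/t$, and the product at this value is $*_{t\lambda}$.

**Definition.** *The set of poles $P$ consists of those $t\in\mathbb C$ for which some $S_j(t\lambda)$ is singular, that is, for which $M(t\lambda)$ is reducible.*

By Lemmas 9 and 10(i), $P$ is contained in
$$P'=\{t:\ t\lambda(H_\alpha)\in\mathbb Z\ \text{for some }\alpha\in\Delta_\sigma\}.$$
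On the other hand, $P$ contains $m/\lambda(H_\alpha)$ for all $\alpha\in\Sigma\setminus\sigma$ and $m=0,1,2,\dots$, because $X_{-\alpha}^{m+1}v$ is then a singular vector.

**Lemma 11.** *There are constants $c,M$ with the following properties. Let $f,g\in\mathcal F_n^\sigma$ have norm 1, and put $\psi(t)=f*_{t\lambda}g$.*

*(i) If $|t|\ge cn$, then $f,g\in A_{t\lambda}$, the function $\psi$ is regular at $t$ and equals the product in $A_{t\lambda}$, and $\|\psi(t)\|\le C^n$.*

*(ii) If $t\notin P$, then $\|\psi(t)\|\le C^n\min(1,\operatorname{dist}(t,P))^{-M}$.*

*Proof.* Part (i) is Lemma 9 with $\delta=1$. The same lemma gives
$$\|\psi(t)\|\le C^n\min(1,\operatorname{dist}(t,P'))^{-3N}.$$
So the poles of $\psi$, which lie in $P$, have order at most $3N$.

A disc of radius 3 contains at most $C$ points of $P'$. Hence some circle centred at $t$, with radius between 1 and 2, stays at distance at least $1/C$ from $P'$. Apply the maximum principle to $\psi(z)\prod(z-p)^{3N}$, where $p$ runs over the points of $P$ inside this circle. This proves (ii). ∎

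By (i), for $|t|>cn$ we have
$$\psi(t)=\sum_{k\ge0}t^{-k}B_k(f,g),\qquad\|B_k(f,g)\|\le C^n(cn)^k.\tag{9}$$
Theorem 3 of [K] states that, for real $\lambda$ and polynomials $f,g$,
$$B_0(f,g)=fg,\qquad B_1(f,g)-B_1(g,f)=i\{f,g\}.\tag{10}$$
Both sides of these equalities are holomorphic in $\lambda$, by Lemma 9 and Cauchy's formula for the coefficients. So they hold for complex $\lambda$ too.

By Lemma 1, the maps $B_k$ and the products $*_{t\lambda}$, $t\notin P$, extend continuously to $\mathcal O(G/G_\sigma)$. The equalities (10) remain valid there.

**Theorem 2.** *(i) Given $r\ge1$ and $\varepsilon,A>0$, there are $C',r'$ such that*
$$\Big\|f*_{t\lambda}g-\sum_{k<m}t^{-k}B_k(f,g)\Big\|_r\le C'\,m!\,\Big(\frac{\varepsilon}{|t|}\Big)^m\|f\|_{r'}\|g\|_{r'}\tag{11}$$
*for all $f,g\in\mathcal O(G/G_\sigma)$, all $m\ge0$, and all $t$ with $\operatorname{dist}(t,P)\ge e^{-A|t|}$.*

*(ii) For a sequence $t_l\to\infty$ in $\mathbb C\setminus P$ the following are equivalent:*

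- *(a) for all $f,g\in\mathcal O(G/G_\sigma)$, both limits (1) hold in $\mathcal O(G/G_\sigma)$ along $h=1/t_l$;*
- *(b) for all $f,g\in\mathcal O(G/G_\sigma)$, the sequence $(f*_{t_l\lambda}g)(e)$ is bounded;*
- *(c) there is $A$ such that $\operatorname{dist}(t_l,P)\ge e^{-A|t_l|}$ for all $l$.*

*(iii) Let $\lambda$ be real and $f,g\in\mathcal O(G/G_\sigma)$. The Borel transform*
$$\mathcal B(z)=\sum_{k\ge1}B_k(f,g)\frac{z^{k-1}}{(k-1)!}$$
*is an entire function with values in $\mathcal O(G/G_\sigma)$. On the imaginary axis it is $O(e^{\varepsilon|z|})$ for every $\varepsilon>0$. For every nonreal $t$,*
$$f*_{t\lambda}g=fg+\int e^{-tz}\mathcal B(z)\,dz,$$
*where the integral runs from $0$ along the imaginary half-axis on which $\operatorname{Re}tz>0$.*

*Proof.* (i) First let $f,g\in\mathcal F^\sigma_n$ have norm 1. If $|t|\ge2cn$, then by (9) the $L^2$-norm of the remainder is at most $2C^n(cn/|t|)^m$.

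If $|t|<2cn$, Lemma 11(ii) gives $\|\psi(t)\|\le C^ne^{2cMAn}$. Also, by (9),
$$\sum_{k<m}|t|^{-k}\|B_k(f,g)\|\le C^n\sum_{k<m}2^{-k}\Big(\frac{2cn}{|t|}\Big)^k\le2C^n\Big(\frac{2cn}{|t|}\Big)^m.$$

In both cases the remainder is at most $C_1^n(2cn/|t|)^m$, where $C_1$ may depend on $A$. Since $(2cn)^m\le m!\,\varepsilon^me^{2cn/\varepsilon}$, Lemma 1 applied to the remainder gives (11).

(ii) The implication (c)⇒(a) follows from (10) and from (11) with $m=2$. The implication (a)⇒(b) is clear.

Assume (b). By the Banach–Steinhaus theorem for bilinear forms on Fréchet spaces, there are $C_2,r$ with $|(f*_{t_l\lambda}g)(e)|\le C_2\|f\|_r\|g\|_r$ for all $l,f,g$. Lemma 10(i) then gives
$$\|S_j(t_l\lambda)^{-1}\|\le C_3^{\,j}\qquad\text{for all }j\ge1\text{ and all }l.$$

Suppose that $p\in P$ and $|t_l-p|\le1$. Let $j$ be the least degree in which $S_j(p\lambda)$ is singular. Then (6) vanishes for $\mu=p\lambda$ and some $\beta$ of degree $j$. Hence $|\beta|\le2|p\lambda+\rho|$, and $j\le C(1+|t_l|)$. By Lemma 10(ii) and Cauchy's inequality,
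$$\|S_j(t_l\lambda)-S_j(p\lambda)\|\le C^{1+|t_l|}|t_l-p|.$$
Since $S_j(p\lambda)$ is singular,
$$1\le\|S_j(t_l\lambda)^{-1}\|\,\|S_j(t_l\lambda)-S_j(p\lambda)\|\le C_4^{1+|t_l|}|t_l-p|.$$
As $0\in P$ and $t_l\to\infty$, the numbers $|t_l|$ are bounded away from zero. So (c) follows.

(iii) Let $f,g\in\mathcal F_n^\sigma$ have norm 1. Now $P$ is real, and the poles of $\psi$ lie in $[-cn,cn]$. We have
$$\mathcal B(z)=\frac1{2\pi i}\oint e^{tz}\psi(t)\,dt,$$
where the contour runs at distance $\varepsilon\le1$ from this segment. Use Lemma 11(ii) on its straight parts and Lemma 11(i) on its ends. This gives
$$\|\mathcal B(z)\|\le C^n\varepsilon^{-M}e^{cn|\operatorname{Re}z|+\varepsilon|z|}.$$
By Lemma 1, the assertions about $\mathcal B$ follow for all entire $f,g$. For polynomials the integral formula results from the partial fraction expansion of $\psi$. It extends by continuity if we take $\varepsilon<|\operatorname{Im}t|$. ∎

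*Remark 1.* The continuity of the product on entire functions at a fixed nonpolar value of $h$ is due to [ESW] for the sphere and to [S] for semisimple orbits. The $B_k$ are the coefficients of the formal star product of [AL].

*Remark 2.* To our knowledge, the limit $h\to0$ for entire functions was previously established only for projective spaces, balls and their pseudo-Kähler forms, with $h$ kept away from the ray of poles. See [KRSW] and [SS] for one-sided limits, and [HMRS], Theorem 6.8, for an asymptotic expansion in sectors in dimension one. That the poles can destroy the limit was observed in [SS]. Part (ii) determines exactly when they do, on every semisimple orbit.

## 6. Quantization on flag manifolds

For a weight $\mu$, let $\Pi_\mu:\mathcal O(G/T)\to\bar A_\mu$ be the projection that is orthogonal in $L^2(K)$. It commutes with $K$, so it does not increase any norm $\|\cdot\|_r$.

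Suppose that $\mu+\rho$ is regular. Then $W\cdot\mu$ contains a dominant weight $\mu^+$. Let $\pi$ be the irreducible unitary representation of $K$ with highest weight $\mu^+$ and unit highest vector $v$. By [K], Section 5, the formula $\tau_\mu(s_\mu u)=\pi(u)$ defines a representation of $A_\mu$, and $f$ is called a mixed symbol of $\tau_\mu f$. If $\mu=\mu^+$, then $f(k)=\langle(\tau_\mu f)kv,kv\rangle$ is the covariant symbol.

**Lemma 12.** *If $f\in A_\mu\cap\mathcal F_n$, the operator norm of $\tau_\mu f$ is at most $C^n\|f\|$, with $C$ depending only on $G$. Thus $\tau_\mu$ extends to $\bar A_\mu$, and $\|\tau_\mu f\|\le C\|f\|_C$.*

*Proof.* One passes from $\mu$ to $\mu^+$ by simple reflections with negative parameters. The corresponding operators $I_\alpha(x)$ are contractions and do not change the represented operator. So we may assume that $\mu$ is dominant. Then the symbol of $(\tau_\mu f)^*$ is the complex conjugate $\bar f$ on $K$.

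Let $\{f_i\}$ be an orthonormal basis of $A_\mu\cap\mathcal F_n$. The operator $\sum(\tau_\mu f_i)^*\tau_\mu f_i$ commutes with $K$, so it is a scalar. This scalar equals its symbol $\sum\bar f_i*_\mu f_i$, which is at most $C^n$ by Theorem 1. Any unit vector can be taken as $f_1$. ∎

Let the element $\lambda$ of Section 5 be a weight. For all large integers $t$ the weight $t\lambda+\rho$ is regular, so $\bar A_{t\lambda}$ has the representation $\tau_{t\lambda}$.

**Theorem 3.** *If $\lambda$ is a weight, then (11) holds for all positive integers $t$, whether poles or not, with $\Pi_{t\lambda}f*_{t\lambda}\Pi_{t\lambda}g$ in place of $f*_{t\lambda}g$.*

*In particular, if $f_t,g_t\in\bar A_{t\lambda}$ converge to $f,g$ in $\mathcal O(G/G_\sigma)$ as $t\to\infty$, then*
$$f_t*_{t\lambda}g_t\to fg,\qquad t\,(f_t*_{t\lambda}g_t-g_t*_{t\lambda}f_t)\to i\{f,g\}.$$
*Every $f\in\mathcal O(G/G_\sigma)$ is such a limit, namely of $\Pi_{t\lambda}f$.*

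*Proof.* Repeat the proof of Theorem 2(i). For $t\ge2cn$ the projection fixes $\mathcal F^\sigma_n$, by Lemma 11(i), and nothing changes. For $t<2cn$ use Theorem 1 instead of Lemma 11(ii).

The limits follow from (10) and from this estimate applied to $f_t,g_t$ with $m=2$. Finally, $\|\Pi_{t\lambda}f-f\|_r\le\sum_{n>t/c}r^n\|f^{(n)}\|\to0$. ∎

*Remark 3.* The exponential factor in Theorem 1 is necessary, and Theorem 3 does not extend to all real-analytic functions on the flag manifold. Let $\lambda$ be dominant. Let $f_t\in A_{t\lambda}$ be the symbol of the rank one partial isometry that takes the highest vector to the lowest one. Then $f_t\in\mathcal F_{Ct}$ and $|f_t|=|f_1|^t\le2^{-t}$ on $K$, whereas $(\bar f_t*_{t\lambda}f_t)(e)=1$. So $\|f_t\|_r\to0$ for some $r>1$. By the Banach–Steinhaus theorem, there are $f,g$ with finite $r$-norms, hence real-analytic, for which $(\Pi_{t\lambda}f*_{t\lambda}\Pi_{t\lambda}g)(e)$ is unbounded.

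We now let the orbit vary. Fix $R>0$ and consider all pairs $(\mu,h)$ such that
$$\mu\text{ is a weight},\qquad0<h\le1,\qquad h|\mu|\le R.\tag{12}$$
From here on $C$ depends only on $G$ and $R$. A family of functions indexed by these pairs is called $O(h^k)$ if each of its norms $\|\cdot\|_r$ is at most $h^k$ times a constant independent of $\mu$ and $h$. We abbreviate $*_\mu$ to $*$ and write $[\ ,\ ]_*$ for the commutator.

For an entire function $F$ on $\mathfrak g^*$, define
$$F^\circ(a)=F(\mathrm{Ad}^*(a)\,h\mu),\qquad\hat F=\Pi_\mu F^\circ.$$
Thus $F^\circ\in\mathcal O(G/T)$ is the restriction of $F$ to the orbit of $h\mu$. For $X\in\mathfrak g$ we have $X^\circ=s_\mu(hX)$. Fix a basis $\{X_i\}$ of $\mathfrak g$ and regard it as a system of coordinates on $\mathfrak g^*$.

**Lemma 13.** *For each entire $F$ there is a family $F^\sharp\in A_\mu$ such that, for any family $g\in\bar A_\mu$ that is $O(1)$,*
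$$F^\sharp*g=F^\circ g+O(h),\qquad h^{-1}[F^\sharp,g]_*=\sum_i\Big(\frac{\partial F}{\partial X_i}\Big)^{\!\circ}(X_i\cdot g)+O(h).$$

*Proof.* For a basis vector $X$, let $c_\alpha(a)$ be the coefficient of $X_\alpha$ in $\mathrm{Ad}(a^{-1})X$. The definition of $s_\mu$ gives
$$X^\circ*g=X^\circ g-h\sum_{\alpha>0}c_\alpha\,\partial_{X_\alpha}g,\qquad g*X^\circ=X^\circ g+h\sum_{\alpha<0}c_\alpha\,\partial_{X_\alpha}g.$$
The right sides define operators from all of $\mathcal F_n$ to $\mathcal F_{n+3}$, because the constituents of the adjoint representation have size at most 3. By (12) their first terms have $L^2$-norm at most $C$. By (3) their second terms have norm at most $Chn$.

Consider a composition of $d\le1/h$ such operators. On $\mathcal F_n$ it differs from multiplication by the product of the corresponding functions $X^\circ$ by an operator of norm at most
$$d\cdot Ch(n+3d)\cdot\big(C+Ch(n+3d)\big)^{d-1}\le hC^{n+d}.$$
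Here we used $hd\le1$ and $(1+hn)^d\le e^n$. Hence this difference, applied to $g$, has $r$-norm at most
$$h\,(Cr^3)^d\,\|g\|_{Cr}.\tag{13}$$
The multiplication operator itself obeys the same bound without the factor $h$, for every $d$.

Expand $F=\sum_Ia_IX^I$ in ordered monomials. Since $F$ is entire, $\sum|a_I|\,y^{|I|}<\infty$ for every $y>0$. Put
$$F^\sharp=\sum_{|I|\le1/h}a_I\,s_\mu\big(h^{|I|}X^I\big).$$
The omitted terms contribute $O(h)$ to the right sides of both formulas, because $1<h|I|$ for them. The first formula now follows by summing (13).

For the second, take a monomial $Y_1\cdots Y_d$ in the basis vectors. By (2),
$$h^{-1}[Y_1^\circ*\dots*Y_d^\circ,\,g]_*=\sum_jY_1^\circ*\dots*Y_{j-1}^\circ*(Y_j\cdot g)*Y_{j+1}^\circ*\dots*Y_d^\circ .$$
Apply (13) to each summand and sum over the monomials. ∎

**Theorem 4.** *Let $F_1,F_2$ be entire functions on $\mathfrak g^*$. Uniformly over all pairs (12), one has $\hat F_j=F_j^\circ+O(h)$ for $j=1,2$, and*
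$$\hat F_1*\hat F_2=(F_1F_2)^\circ+O(h),\qquad h^{-1}[\hat F_1,\hat F_2]_*=i\{F_1,F_2\}^\circ+O(h).$$
*If $\mu+\rho$ is regular, the operators $\mathrm{Op}(F)=\tau_\mu\hat F$ satisfy, with the same uniformity,*
$$\|\mathrm{Op}(F_1)\mathrm{Op}(F_2)-\mathrm{Op}(F_1F_2)\|=O(h),$$
$$\|h^{-1}[\mathrm{Op}(F_1),\mathrm{Op}(F_2)]-i\,\mathrm{Op}(\{F_1,F_2\})\|=O(h).$$

*Proof.* Lemma 13 with $g=1$ gives $F_j^\sharp=F_j^\circ+O(h)$. Since $\Pi_\mu$ fixes $F_j^\sharp$ and does not increase norms,
$$\hat F_j=F_j^\sharp+g_j,\qquad g_j\in\bar A_\mu,\qquad g_j=O(h).$$
This proves the first assertion.

By Lemma 13, $F_1^\sharp*\hat F_2=F_1^\circ F_2^\circ+O(h)$. By Theorem 1, $g_1*\hat F_2=O(h)$. This proves the formula for the product.

For the commutator, write
$$[\hat F_1,\hat F_2]_*=[F_1^\sharp,\hat F_2]_*-[F_2^\sharp,g_1]_*+[g_1,g_2]_* .$$
Since $X\cdot Y^\circ=[X,Y]^\circ$, Lemma 13 shows that the first term is $ih\{F_1,F_2\}^\circ+O(h^2)$. The same lemma, applied to $g_1/h$, shows that the second term is $O(h^2)$. The third is $O(h^2)$ by Theorem 1.

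Finally, apply the first assertion to $F_1F_2$ and to $\{F_1,F_2\}$. The operator estimates then follow from Lemma 12. ∎

*Remark 4.* Alcântara and Rios [AR] consider covariant symbols for $K=SU(3)$ on all rational orbits in the unit sphere at once. The highest weights are $\mu=s\omega$, $s\to\infty$, where $\omega$ is the smallest nonzero dominant weight on a ray. They prove that (1) holds uniformly for polynomials once neighbourhoods of the two degenerate orbits are removed. They leave open whether it holds uniformly on the whole sphere, which they call the uniform Poisson property.

Theorem 4 with $h=1/|\mu|$ answers this affirmatively, for every compact semisimple $K$ and with error $O(1/s)$. No projection is needed there. Indeed, let $\sigma$ consist of the simple roots orthogonal to $\omega$. Then $x_\alpha(s\omega)>s$ for all $\alpha\in\Delta_\sigma$, so Lemma 4 gives $\hat F=F^\circ$ for every polynomial $F$ of degree at most $2s/3$.
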